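# A short proof of global existence and decay for 3-D non-resistive MHD, with a correction to the Deng–Zhang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Zhang used a Nash–Moser iteration to obtain global existence and decay rates for viscous, non-resistive, incompressible MHD on $\mathbb R^3$ near a uniform magnetic field. We replace the iteration by one energy inequality in a time-dependent Sobolev norm and one application of Duhamel's formula. We also show that their statement needs a correction: its decay rates hold if and only if the initial field is admissible in the sense of Lin, Xu and Zhang. We prove the existence assertion for all of their data, and the stated rates for all admissible data. For the remaining data, the magnetic perturbation decays in $L^2$ exactly like $t^{-1/4}$, not $t^{-1/2}$.

## 1. Introduction

Consider, on $[0,\infty)\times\mathbb R^3$,

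$$
\begin{gathered}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=b\cdot\nabla b,\qquad
\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}b=0,\qquad u(0)=u_0,\qquad b(0)=b_0=e_3+\varepsilon\phi .
\end{gathered}\tag{1}
$$

Here $\varepsilon\ge0$ and $\phi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ is divergence free. Write $h=b-e_3$ and $\langle t\rangle=(1+t^2)^{1/2}$.

The main theorem of Deng and Zhang [DZ, Theorem 1.1] asserts the following. If $\varepsilon$ is small and $u_0$ is small in $W^{N_0,1}\cap H^{N_0}$, with $N_0$ large, then (1) has a unique global $C^2$ solution, and

$$
\begin{aligned}
\|u\|_{W^{2,\infty}}&\le C_\kappa\langle t\rangle^{-5/4+\kappa},&\qquad
\|h\|_{W^{2,\infty}}&\le C_\kappa\langle t\rangle^{-3/4+\kappa},\\
\|u\|_{H^2}+\|h\|_{H^2}&\le C\langle t\rangle^{-1/2},&
\|\nabla u\|_{L^2}&\le C\langle t\rangle^{-1}.
\end{aligned}\tag{2}
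$$

The loss $\kappa>0$ is made small by taking $N_0$ large.

Following [LXZ, XZ], call $b_0$ **admissible** if

$$
\int_{\mathbb R}(b_0-e_3)(\gamma(s))\,ds=0\quad\text{for every field line, that is, every solution of }\gamma'=b_0(\gamma).
$$

This is not assumed in [DZ]. Without it, however, (2) is false, so the theorem cannot be proved verbatim. We prove its existence assertion for all of its data, and each estimate in (2) for all the data for which it is true.

**Theorem.** *For each $\phi$ as above there is $\eta_0>0$ with the following property. Let $u_0\in L^1\cap H^9$ be divergence free, and suppose that*

$$\eta:=\varepsilon+\|u_0\|_{L^1}+\|u_0\|_{H^7}\le\eta_0 .$$

**(a)** *System (1) has a unique global solution with $(u,h)\in C([0,\infty);H^9)$. It is of class $C^2$ on $[0,\infty)\times\mathbb R^3$, and*

$$\|(u,h)\|_{H^7}\le C\eta\langle t\rangle^{-1/4},\qquad \|(u,h)\|_{W^{2,\infty}}\le C\eta\langle t\rangle^{-1/2}.$$

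**(b)** *If $b_0$ is admissible, then all four estimates (2) hold, for every $\kappa>0$. The estimate for $\|h\|_{W^{2,\infty}}$ holds with $\kappa=0$.*

**(c)** *If $b_0$ is not admissible, then for some $c>0$ depending on the data and all $t\ge0$,*

$$
\|h\|_{L^2}\ge c\langle t\rangle^{-1/4},\qquad 
\|h\|_{L^\infty}\ge c\langle t\rangle^{-1/2},\qquad
\int_t^\infty\|\nabla u\|_{L^2}^2\,ds\ge c\langle t\rangle^{-1/2}.
$$

*Moreover $\int_0^\infty\|u\|_{L^\infty}dt=\infty$. Thus each of the four estimates (2) fails, the first two for every $\kappa<1/4$.*

The hypotheses follow from those of [DZ] with $N_0=9$.

### A counterexample to the original statement

Take

$$\phi(x)=\psi(|x|^2)\,(-x_2,x_1,0),\qquad 0\le\psi\in C_c^\infty(\mathbb R),\quad\psi(0)>0 .$$

A field line at distance $\rho$ from the vertical axis stays at that distance and turns through the total angle

$$\alpha(\rho)=\varepsilon\int_{\mathbb R}\psi(\rho^2+s^2)\,ds .$$

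Along this line, the integral of $b_0-e_3$ has length $2\rho|\sin(\alpha(\rho)/2)|$. For $\varepsilon>0$, the function $\alpha$ is continuous, positive at $0$, and zero for large $\rho$. Hence $b_0$ is not admissible for any $\varepsilon>0$. By (c), the estimates (2) fail for all small $\varepsilon>0$, even with $u_0=0$. Section 6 begins with a short proof of this failure that is independent of all our estimates.

The discrepancy arises in (2.15)–(2.16) of [DZ]; we refer throughout to the arXiv version. A corrector $\widetilde Y$ is defined there using a cutoff in the vertical variable, and is said to satisfy $\partial_3\widetilde Y=e_3-b_0$. This omits the term in which the derivative falls on the cutoff. The omitted term is the derivative of the cutoff times the admissibility integral.

### Previous results and what is new

- Xu and Zhang [XZ] proved global existence for admissible data using anisotropic Besov spaces, following the two-dimensional work [LXZ].
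- Abidi and Zhang [AZ] give a global existence theorem without admissibility, also by anisotropic Littlewood–Paley theory. They obtain the $H^2$ decay rate $t^{-1/4}$ when $b_0=e_3$.
- The simplest earlier existence proof that I know is the time-weighted energy method of Cai, Han and Zhao [CHZ]. It needs only $H^3$ data, which is less than we require. It assumes admissibility, estimates the nonlinear terms one at a time by anisotropic inequalities, and does not give (2).
- The only earlier argument for (2) that I know is the Nash–Moser scheme of [DZ].

None of these results is used below. Our proof rests on two devices.

1. We use the Sobolev norm built from $\partial_1,\partial_2,\sqrt\tau\,\partial_3$, where $\tau\simeq1+t$. The linear energy estimate survives in this norm. By scaling, every product gains a factor $\tau^{-1/4}$. The whole nonlinearity, including the pressure, is then handled by the ordinary product rule in $H^7$.
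2. For non-admissible data, the Lagrangian displacement has different limits as the vertical variable tends to $\pm\infty$. We subtract an explicit profile that spreads this jump over a length $\sqrt\tau$. One differential inequality then covers all the data.

Apart from the proof, the new conclusions are part (c), the decay in (a) for non-admissible data, and the fact that a fixed regularity gives every $\kappa>0$ in (b).

The Lagrangian formulation comes from [LXZ, XZ, AZ]. Versions of the energies $e$ and $E$ of Section 3, with time weights, appear in [DZ, CHZ]. Subtracting a diffusive profile and allowing an energy to grow like $t^{1/2}$ is an idea from the theory of viscous contact waves; see [HXY].

**Notation.** We write $y=(y_\perp,y_3)$ and $(\nabla f)_{ij}=\partial_jf^i$. The divergence of a matrix is taken row by row, and the Fourier transform is unitary. Constants in $\lesssim$ and $\simeq$ may depend on $\phi$, but not on $t$, $\varepsilon$ or $u_0$.

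## 2. Setting

### 2.1. Local solutions

We use the classical local theory in the following form. Divergence-free data $(u_0,h_0)\in H^9$ give a unique maximal solution $(u,h)\in C([0,T^*);H^9)$, with pressure

$$p=(-\Delta)^{-1}\partial_i\partial_j(u^iu^j-h^ih^j).\tag{3}$$

If $\|(u,h)\|_{W^{1,\infty}}$ is bounded on $[0,T^*)$, then $T^*=\infty$.

This is the standard energy method ([MB, Chapter 3]; see [FMRR] for non-resistive MHD). The background field only adds the terms $\partial_3h$ and $\partial_3u$, which cancel in every $H^m$ energy identity. Thus

$$\tfrac{d}{dt}\|(u,h)\|_{H^9}^2\lesssim\|\nabla(u,h)\|_{L^\infty}\|(u,h)\|_{H^9}^2 .$$

The $L^2$ estimate for differences gives uniqueness even in $C_tH^3$. The equations give $(u,h)\in C^1_tH^7\cap C^2_tH^5$, so the solution is $C^2$ in $(t,x)$.

### 2.2. Labels along field lines

Let $\operatorname{supp}\phi\subset\{|x|<K\}$, and assume $\varepsilon\|\phi\|_{L^\infty}\le\frac12$. Define $X_0(y)=y+Y_0(y)$ by

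$$\partial_3X_0=b_0(X_0),\qquad X_0(y)=y\quad\text{for }y_3\le-K .$$

Since $b_0^3\ge\frac12$, every field line crosses the plane $x_3=-K$ exactly once. So $X_0$ is a bijection of $\mathbb R^3$. Since $\operatorname{div}b_0=0$, Liouville's formula gives $\det\nabla X_0=1$.

The function $\partial_3Y_0=\varepsilon\phi\circ X_0$ is supported in $\{|y_\perp|\le K,\ -K\le y_3\le3K\}$. For $y_3\ge3K$ we therefore have

$$Y_0(y)=\Theta(y_\perp):=\int_{\mathbb R}(b_0-e_3)(X_0(y_\perp,s))\,ds .$$

Thus **$b_0$ is admissible exactly when $\Theta=0$.**

Smooth dependence of ODE solutions on parameters gives $\|Y_0\|_{W^{m,\infty}}\le C_m\varepsilon$ for every $m$. Also $\Theta\in C_c^\infty(\mathbb R^2)$, and

$$\int\Theta\,dy_\perp=\varepsilon\int\phi\,dx=0,$$

because $\phi^i=\operatorname{div}(x_i\phi)$. Hence $|\widehat\Theta(\xi_\perp)|\lesssim\varepsilon|\xi_\perp|$, and

$$\theta:=\|\Theta\|_{\dot H^{-1}(\mathbb R^2)}+\|\Theta\|_{H^{10}(\mathbb R^2)}\lesssim\varepsilon .$$

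Now let $X(t,y)=y+Y(t,y)$ solve $X_t=u(t,X)$ with $X(0)=X_0$. Each $X(t)$ is a volume-preserving diffeomorphism. By the usual regularity of flows, $Y-Y_0\in C^1([0,T^*);H^9)$.

Both $b\circ X$ and $\partial_3X$ solve the linear ODE $w_t=(\nabla u\circ X)w$, and they agree at $t=0$. They are therefore equal, and

$$V:=(Y_t,\partial_3Y)=(u,h)\circ X,\qquad (b\cdot\nabla b)\circ X=\partial_3^2Y .\tag{4}$$

Put $A=(I+\nabla Y)^{-1}$. The chain rule gives $(\nabla u)\circ X=(\nabla Y_t)A$. Piola's identity gives $(\operatorname{div}F)\circ X=\operatorname{div}((F\circ X)A^{T})$ for matrix fields $F$. Taking $F=\nabla u-pI$, the momentum equation becomes

$$
\begin{gathered}
\mathcal LY:=Y_{tt}-\Delta Y_t-\partial_3^2Y=\operatorname{div}G,\\
G=(\nabla Y_t)(AA^T-I)-(p\circ X)A^T .
\end{gathered}\tag{5}
$$

### 2.3. The norm

Set

$$\tau=1+\frac t{30},\qquad D=(\partial_1,\partial_2,\sqrt\tau\,\partial_3),\qquad W=1+|\xi_\perp|^2+\tau\xi_3^2,$$

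and define

$$\|f\|_j^2=\int W^j|\hat f|^2\,d\xi,\qquad\|f\|=\|f\|_7 .$$

A function evaluated at time $t$ is always measured with the weight at that same time. Note that $\|f\|_{j+1}^2=\|f\|_j^2+\|Df\|_j^2$.

If $f^\sharp(y)=f(y_\perp,\sqrt\tau\,y_3)$, then $\|f\|_j=\tau^{1/4}\|f^\sharp\|_{H^j}$. The ordinary Sobolev and product inequalities, applied to $f^\sharp$, therefore give

$$\|f\|_{H^j}\le\|f\|_j,\qquad\|f\|_{W^{j,\infty}}\lesssim\tau^{-1/4}\|f\|_{j+2},\tag{6}$$

and, for integers $0\le j\le7$,

$$\|Ff\|_j\lesssim\tau^{-1/4}\|F\|\,\|f\|_j,\qquad\|Ff\|_j\lesssim\|F^\sharp\|_{W^{7,\infty}}\|f\|_j .\tag{7}$$

### 2.4. Removing the jump

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Write

$$Y=R+Z,\qquad R(t,y)=\Theta(y_\perp)\,\chi(y_3/\sqrt\tau).$$

For admissible data, $R=0$ and $\theta=0$. In general, for $m+n\ge1$,

$$\partial_t^m\partial_3^nR=\tau^{-m-n/2}\,\Theta(y_\perp)\,\chi_{mn}(y_3/\sqrt\tau)$$

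with fixed functions $\chi_{mn}\in C_c^\infty(\mathbb R)$. Scaling gives

$$
\begin{gathered}
\|(DR)^\sharp\|_{W^{7,\infty}}\lesssim\theta,\qquad
\|R_t\|+\|\partial_3R\|\lesssim\theta\tau^{-1/4},\\
\|\nabla R_t\|+\big\||\nabla|^{-1}\mathcal LR\big\|\lesssim\theta\tau^{-3/4}.
\end{gathered}\tag{8}
$$

For the terms $R_{tt}$ and $\partial_3^2R$ in $\mathcal LR$, we used $|\xi|^{-1}\le|\xi_\perp|^{-1}$ and the $\dot H^{-1}$ norm of $\Theta$.

The remainder $Z\in C^1([0,T^*);H^9)$ solves

$$\mathcal LZ=|\nabla|g,\qquad g:=|\nabla|^{-1}(\operatorname{div}G-\mathcal LR)\in C([0,T^*);H^7).\tag{9}$$

Its initial value $Z(0)=Y_0-\Theta(y_\perp)\chi(y_3)$ is supported in a fixed compact set, and $Z_t(0)=u_0\circ X_0-R_t(0)$. Since $|\xi|^{-2}$ is locally integrable on $\mathbb R^3$, we have $\||\nabla|^{-1}f\|_{H^8}\lesssim\|f\|_{L^1}+\|f\|_{H^7}$. Consequently

$$\|Z(0)\|_{H^8}+\big\||\nabla|^{-1}Z_t(0)\big\|_{H^8}\lesssim\eta .\tag{10}$$

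By (9) and (10), also $|\nabla|^{-1}Z_t\in C^1([0,T^*);H^7)$. This justifies the differentiations in the next section.

## 3. The linear energy inequality

Fix $\xi\ne0$, and write $r=|\xi|$, $\mu=\xi_3$ and $z(t)=\hat Z(t,\xi)$. Then

$$z''+r^2z'+\mu^2z=r\hat g .\tag{11}$$

Put $q=z'+r^2z$, so that $q'=-\mu^2z+r\hat g$. Define

$$e=|z'|^2+\mu^2|z|^2,\qquad E=r^{-2}\big(|z'|^2+|q|^2+2\mu^2|z|^2\big).$$

Differentiation gives

$$
\begin{aligned}
e'&=-2r^2|z'|^2+2r\operatorname{Re}(\hat g\cdot\overline{z'})\le-r^2|z'|^2+|\hat g|^2,\\
E'&=-2e+2r^{-1}\operatorname{Re}\big(\hat g\cdot\overline{(z'+q)}\big)\le-2e+3|\hat g|\sqrt E .
\end{aligned}\tag{12}
$$

From $q-z'=r^2z$ we obtain

$$r^2|z|^2\le2E,\qquad e\le r^2E\le3e+2r^4|z|^2 .\tag{13}$$

Multiplying the last inequality by $\mu^2/r^2\le1$ gives

$$\mu^2E\le3(1+r^2)e\le3We .\tag{14}$$

Our energy and dissipation are

$$\mathcal E=\int W^7(E+\tau e)\,d\xi,\qquad\mathcal D=\|Z_t\|^2+\|\partial_3Z\|^2+\tau\|\nabla Z_t\|^2 .$$

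By (13) and (10),

$$\|DZ\|^2+\tau\|Z_t\|^2\le2\mathcal E,\qquad\mathcal E(0)\lesssim\eta^2 .\tag{15}$$

**Lemma 1.** $\quad\mathcal E'+\mathcal D\le3\|g\|\,\mathcal E^{1/2}+\tau\|g\|^2 .$

*Proof.* Differentiate $W^7(E+\tau e)$. By (14) and $\tau\mu^2\le W$, the terms in which the derivative falls on $W$ or $\tau$ add up to

$$\frac{W^7}{30}\Big(\frac{7\mu^2}{W}(E+\tau e)+e\Big)\le\frac{29}{30}W^7e .$$

Together with (12), this gives

$$\big(W^7(E+\tau e)\big)'\le W^7\big(-e-\tau r^2|z'|^2+3|\hat g|\sqrt E+\tau|\hat g|^2\big).$$

Integrate in $\xi$ and use the Cauchy–Schwarz inequality. ∎

## 4. Global existence: proof of (a)

The quantity that will stay small is

$$\sigma(t)=\theta+\tau^{-1/4}\mathcal E(t)^{1/2}.$$

By (8) and (15),

$$\|V\|\lesssim\sigma\tau^{-1/4},\qquad\sigma(0)\lesssim\eta .\tag{16}$$

The next lemma contains all the nonlinear estimates.

**Lemma 2.** *There is $\sigma_0\in(0,1]$ such that, at any time at which $\sigma\le\sigma_0$, and for all integers $0\le j\le7$,*

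$$\|f\circ X\|_j\simeq\|f\|_j,\qquad\|fA\|_j\lesssim\|f\|_j,\tag{17}$$

$$\|G\|_j\lesssim\sigma\big(\|\nabla Y_t\|_j+\tau^{-1/2}\|V\|\big).\tag{18}$$

*Proof.* Write $DY=DZ+DR$. By (7), (8) and (15), multiplication by any entry of $DY$ has operator norm $O(\sigma)$ for $\|\cdot\|_j$. Since $\tau\ge1$, the same holds for the entries of $\nabla Y$.

Because $\det(I+\nabla Y)=1$, the matrix $A$ is the adjugate of $I+\nabla Y$. So the entries of $A-I$ and $AA^T-I$ are polynomials in $\nabla Y$ without constant term. They too are multipliers of norm $O(\sigma)$. This proves the second part of (17) and bounds the first term of $G$.

The chain rule reads

$$D(f\circ X)=(I+B)\big[(Df)\circ X\big],$$

where $B_{il}=D_iY^l$ for $l=1,2$ and $B_{i3}=\tau^{-1/2}D_iY^3$. For small $\sigma_0$, multiplication by $B$ has norm at most $\frac12$. Hence $\|D(f\circ X)\|_j\simeq\|(Df)\circ X\|_j$. The first part of (17) holds for $j=0$ because $X$ preserves volume. It follows for $j\le7$ by induction, using $\|f\|_{j+1}^2=\|f\|_j^2+\|Df\|_j^2$.

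Finally, the operator in (3) is a bounded Fourier multiplier. So (17), (7), (4) and (16) give

$$\|p\circ X\|\lesssim\|p\|\lesssim\tau^{-1/4}\|(u,h)\|^2\lesssim\tau^{-1/4}\|V\|^2\lesssim\sigma\tau^{-1/2}\|V\| .$$

This bounds the second term of $G$. ∎

Suppose that $\sigma\le\sigma_0$ on $[0,T]$, where $T<T^*$. By (9), (18) and (8),

$$\|g\|\lesssim\sigma\tau^{-1/2}\mathcal D^{1/2}+\theta\tau^{-3/4}.$$

Insert this into Lemma 1, and use $\mathcal E^{1/2}\le\sigma\tau^{1/4}$ and $\theta\le\sigma$. We get

$$\mathcal E'+\mathcal D\lesssim\sigma^2\tau^{-1/4}\mathcal D^{1/2}+\sigma^2\mathcal D+\theta\sigma\tau^{-1/2}.$$

After decreasing $\sigma_0$, Young's inequality absorbs the terms containing $\mathcal D$. This leaves the main inequality:

$$\boxed{\ \mathcal E'\le C\tau^{-1/2}\big(\sigma^4+\theta\sigma\big).\ }\tag{19}$$

Let $S=\max_{[0,T]}\sigma$. Since $\int_0^t\tau(s)^{-1/2}ds\le60\,\tau(t)^{1/2}$, integrating (19) gives

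$$\tau^{-1/2}\mathcal E\lesssim\eta^2+S^4+\eta S\qquad\text{on }[0,T].$$

Hence $S^2\lesssim\eta^2+\eta S+\sigma_0^2S^2$. Decreasing $\sigma_0$ once more, we obtain $S\le C_1\eta$, with $C_1$ independent of $T$.

Choose $\eta_0$ so small that $\sigma(0)$ and $C_1\eta$ are both less than $\sigma_0$. By continuity,

$$\sigma\le C_1\eta\qquad\text{on }[0,T^*).\tag{20}$$

Now (16) and (17) give $\|(u,h)\|\lesssim\eta\tau^{-1/4}$. By (6), this implies both estimates in (a). In particular $\|(u,h)\|_{W^{1,\infty}}$ is bounded, so $T^*=\infty$. This proves (a).

## 5. Admissible data: proof of (b)

Here $\theta=0$, $Z=Y$ and $\sigma^4=\mathcal E^2/\tau$. So (19) reads

$$\mathcal E'\le C\tau^{-3/2}\mathcal E^2 .$$

Since $\tau^{-3/2}$ is integrable and $\mathcal E(0)\lesssim\eta^2$ is small, $\mathcal E\lesssim\eta^2$ for all time. Therefore

$$\sigma\lesssim\eta\tau^{-1/4},\qquad\|(u,h)\|\simeq\|V\|\lesssim\eta\tau^{-1/2}.\tag{21}$$

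By (6), this already gives two of the four estimates:

$$\|u\|_{H^2}+\|h\|_{H^2}\lesssim\eta\tau^{-1/2},\qquad\|h\|_{W^{2,\infty}}\lesssim\eta\tau^{-3/4}.$$

The other two will follow from the bound $\|\nabla u\|_3\lesssim\eta\tau^{-1}$. To prove it we need one fact about the homogeneous equation.

**Lemma 3.** *Let $z$ solve (11) with $\hat g=0$ on $[s,t]$, where $s\ge0$ and $\ell=t-s>0$. Then, uniformly in $\xi$,*

$$W(t)^3\,r^2|z'(t)|^2\lesssim\frac{W(s)^4E(s)}{\ell+\ell^2}.$$

*Proof.* We first show that

$$r^2|z'(t)|^2\lesssim\ell^{-2}E(s).\tag{22}$$

If $r^2\le4|\mu|$, then (13) gives $r^2E\le35e$, so $E'\le-\frac2{35}r^2E$. Hence

$$r^2|z'(t)|^2\le r^4E(t)\le r^4\exp(-2r^2\ell/35)\,E(s),$$

which implies (22).

If $r^2>4|\mu|$, the roots $\lambda_\pm$ of $\lambda^2+r^2\lambda+\mu^2$ lie in $[-r^2,0]$ and differ by at least $r^2/2$. Thus

$$z(t)=\sum_\pm c_\pm\exp(\lambda_\pm\ell),\qquad c_\pm=\pm\frac{z'(s)-\lambda_\mp z(s)}{\lambda_+-\lambda_-}.$$

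By (13), $r|c_\pm|\lesssim r^{-1}|z'(s)|+r|z(s)|\lesssim E(s)^{1/2}$. Since $|\lambda|\exp(\lambda\ell)\le1/\ell$ for $\lambda\le0$, we again get (22).

We also have the trivial bound $r^2|z'(t)|^2\le r^4E(t)\le r^4E(s)$. Its geometric mean with (22) is $r^2|z'(t)|^2\lesssim r^2\ell^{-1}E(s)$. Combining this with (22),

$$r^2|z'(t)|^2\lesssim\frac{1+r^2}{\ell+\ell^2}\,E(s).\tag{23}$$

To insert the weight, apply (23) on $[m,t]$, where $m=(s+t)/2$. We have $W(t)\le2W(m)$ and $1+r^2\le W(s)$. Also $W^3E$ is nonincreasing, since (12) and (14) give $(W^3E)'\le(\frac9{30}-2)W^3e$. These facts prove the lemma. ∎

The homogeneous solution with data $(z,z')=(0,r\hat g(s))$ at time $s$ has $E(s)=2|\hat g(s)|^2$. Put $k(\ell)=(\ell+\ell^2)^{-1/2}$. Duhamel's formula, Lemma 3 and Minkowski's inequality give

$$\|\nabla Y_t(t)\|_3\lesssim k(t)\,\eta+\int_0^tk(t-s)\,\|G(s)\|_4\,ds .\tag{24}$$

Fix $T<\infty$ and let $M=\max_{[0,T]}\tau\|\nabla Y_t\|_3$. By (21), $\|\nabla Y_t\|_6\le\|Y_t\|\lesssim\eta\tau^{-1/2}$. Hölder's inequality in $\xi$ then gives, on $[0,T]$,

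$$\|\nabla Y_t\|_4\le\|\nabla Y_t\|_3^{2/3}\|\nabla Y_t\|_6^{1/3}\lesssim(M+\eta)\tau^{-5/6}.$$

By (18) and (21), it follows that

$$\|G\|_4\lesssim\eta(M+\eta)\tau^{-13/12}.$$

For $t\ge1$, splitting the integral at $t/2$ shows that

$$\int_0^tk(t-s)\,\tau(s)^{-13/12}\,ds\lesssim t^{-1}+t^{-13/12}\log(2+t)\lesssim t^{-1}.$$

Use (24) for $t\ge1$ and (21) for $t\le1$. We obtain $M\lesssim\eta+\eta(M+\eta)$. For small $\eta_0$ this gives $M\lesssim\eta$, independently of $T$. Since $(\nabla u)\circ X=(\nabla Y_t)A$, (17) yields

$$\|\nabla u\|_3\lesssim\eta\tau^{-1}.$$

By (6),

$$\|\nabla u\|_{L^2}\lesssim\eta\tau^{-1},\qquad\|\nabla u\|_{W^{1,\infty}}\lesssim\eta\tau^{-5/4}.$$

It remains to bound $u$ itself. For $0<\kappa<\frac14$, rescaling $\xi_3$ gives

$$\int|\xi|^{-2}W^{-3}\,d\xi\le\int|\xi_\perp|^{4\kappa-2}|\xi_3|^{-4\kappa}W^{-3}\,d\xi=C_\kappa\tau^{2\kappa-1/2}.$$

Hence, by the Cauchy–Schwarz inequality,

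$$\|u\|_{L^\infty}\le\|\hat u\|_{L^1}\le\Big(\int|\xi|^{-2}W^{-3}\,d\xi\Big)^{1/2}\|\nabla u\|_3\le C_\kappa\,\eta\,\tau^{-5/4+\kappa}.$$

The estimate for larger $\kappa$ follows at once. This proves (b).

## 6. Non-admissible data: proof of (c)

Assume that $\Theta\ne0$.

**The velocity is not integrable in time.** Suppose that $\int_0^\infty\|u\|_{L^\infty}dt<\infty$. For $L\ge3K$, use (4) to compute $Y(t,y_\perp,L)-Y(t,y_\perp,-L)$ in two ways:

$$\int_{-L}^Lh(t,X(t,y))\,dy_3=\Theta(y_\perp)+\int_0^t\Big[u(s,X(s,y))\Big]_{y_3=-L}^{y_3=L}\,ds .$$

First let $t\to\infty$. The left side tends to $0$, because $\|h(t)\|_{L^\infty}\to0$. Then let $L\to\infty$. For each $s$, the field $u(s)$ vanishes at spatial infinity and $Y(s)$ is bounded. So the time integral tends to $0$ by dominated convergence. We conclude that $\Theta=0$, a contradiction.

This argument uses only Section 2.2, the time integrability of $\|u\|_{L^\infty}$, and $\|h\|_{L^\infty}\to0$. The last two facts follow from the first line of (2) when $\kappa<\frac14$. So (2) forces admissibility independently of Sections 3–5.

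**Lower bounds.** Fix $\beta\in C_c^\infty(\mathbb R)$ with $\beta=1$ on $[0,1]$. For $\Lambda\ge1$, put

$$L=\Lambda\sqrt\tau,\qquad\zeta(y)=\Theta(y_\perp)\,\beta(y_3/L).$$

Since $\partial_3R$ is supported in $\{0\le y_3\le\sqrt\tau\}$,

$$\int\partial_3R\cdot\zeta\,dy=\|\Theta\|_{L^2}^2 .$$

By (15) and (20), $\|\nabla_\perp Z\|_{L^2}\lesssim\eta\tau^{1/4}$. Integrating by parts,

$$
\Big|\int\partial_3Z\cdot\zeta\,dy\Big|
\le\|\nabla_\perp Z\|_{L^2}\,\big\||\nabla_\perp|^{-1}\partial_3\zeta\big\|_{L^2}
\lesssim\eta\tau^{1/4}\,\theta L^{-1/2}=\eta\theta\Lambda^{-1/2}.
$$

Fix $\Lambda$, independently of $t$, so large that the left side is at most $\frac12\|\Theta\|_{L^2}^2$. Since $h\circ X=\partial_3R+\partial_3Z$, we obtain

$$\int(h\circ X)\cdot\zeta\,dy\ge\tfrac12\|\Theta\|_{L^2}^2\qquad\text{for all }t\ge0 .$$

The norms $\|\zeta\|_{L^2}$ and $\|\zeta\|_{L^1}$ are constant multiples of $\tau^{1/4}$ and $\tau^{1/2}$, and $X$ preserves volume. Hölder's inequality therefore gives

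$$\|h\|_{L^2}\ge c\tau^{-1/4},\qquad\|h\|_{L^\infty}\ge c\tau^{-1/2}.$$

Finally, the energy identity $\frac d{dt}\|(u,h)\|_{L^2}^2=-2\|\nabla u\|_{L^2}^2$ and the decay in (a) give

$$2\int_t^\infty\|\nabla u\|_{L^2}^2\,ds=\|(u,h)(t)\|_{L^2}^2\ge c^2\tau^{-1/2}.$$

This is incompatible with $\|\nabla u\|_{L^2}\le C\langle t\rangle^{-1}$. The proof of the theorem is complete. ∎
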